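# Cohn's character sum equation: integral solutions on all cyclic groups, and a sharp half-spectrum theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurlberg proved that a function on $\mathbb F_p$ which vanishes at $0$, takes root-of-unity values elsewhere, and has the autocorrelation of a nontrivial multiplicative character is a multiple of a character. We solve the same equation on every finite cyclic group, for functions whose values are arbitrary cyclotomic or CM integers. The order of the group must be an odd prime, and the solutions form three explicit families. We also show that in Kurlberg's setting half of the Fourier conditions determine a character up to an additive twist, and that one fewer does not.

## 1. Introduction

Let $n\ge2$ and $\zeta_n=e^{2\pi i/n}$, and let $\mu_n$ be the group of $n$-th roots of unity. For $f:\mathbb Z/n\to\mathbb C$ put $\hat f(a)=\sum_x f(x)\zeta_n^{ax}$. We study the equation

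$$\sum_{x}f(x)\overline{f(x+h)}=\begin{cases}n-1,&h=0,\\-1,&h\ne0.\end{cases}\tag{C}$$

It is equivalent to $\hat f(0)=0$ together with $|\hat f(a)|^2=n$ for all $a\neq0$. Nontrivial multiplicative characters of a finite field, extended by $\chi(0)=0$, satisfy (C) on the additive group. Cohn [Mo, p. 202] asked whether they are the only solutions with $f(0)=0$, $f(1)=1$ and $|f(x)|=1$ for $x\ne0$.

### Previous results

The following results concern functions with Cohn's normalisation.

- Biró [Bi] proved that there are finitely many solutions on $\mathbb F_p$. Kurlberg [Ku] proved that a solution on $\mathbb F_p$ whose nonzero values are roots of unity is a character.
- Bober and Goldmakher [BG] proved that if the nonzero values are roots of unity of order prime to $p$, then $|\hat f(a)|=\sqrt p$ for a single $a\ne0$ suffices. They showed that this fails when $p$ divides the order.
- Borwein, Choi and Yazdani [BCY] treated all odd $n$ when the nonzero values are $\pm1$. Then $n$ is prime and $f$ is the Legendre symbol.
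- Cohn's question has a negative answer in general. This is due to Choi and Siu [CS] for non-prime fields, and to Benoist [Be] for all primes $p\ge11$. Benoist also proved that solutions exist on $\mathbb Z/n$ for every odd $n$. Fallon and Iverson [FI] gave explicit new solutions, including some for $n=3p$.

Hiary and Saraeb [HS] characterise primitive characters to composite moduli, but by a different condition.

### New results

Call an algebraic number $\alpha\in\mathbb C$ a *CM number* if $\sigma(\bar\alpha)=\overline{\sigma(\alpha)}$ for all $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. These numbers form a field, the compositum of all CM fields. Let $\mathcal O$ be its ring of integers. It contains all sums of roots of unity and all totally real algebraic integers.

For an odd prime $p$, let $\lambda$ be the Legendre symbol. Put $G(\chi)=\sum_{x\ne0}\chi(x)\zeta_p^x$ and $g=G(\lambda)$, and let $\delta_b$ be the indicator function of $\{b\}$.

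**Theorem 1.** *Let $n\ge 2$. A function $f:\mathbb Z/n\to\mathcal O$ satisfies (C) if and only if $n=p$ is an odd prime and $f$ is a root of unity times one of the following functions, where $b,c\in\mathbb F_p$:*

$$\begin{aligned}
&\text{(I)}&&\chi(x-b),&&\chi\text{ a nontrivial multiplicative character};\\
&\text{(II)}&&\sum_{y\in\mathbb F_p:\ y^2=c(x-b)}\zeta_p^{\,y},&&c\ne0;\\
&\text{(III)}&&\tfrac12\big(\lambda(x-b)+\lambda(x-c)+g\,\delta_b(x)-g\,\delta_c(x)\big),&&b\neq c.
\end{aligned}$$

Compared with Kurlberg's theorem, this drops the assumptions that $n$ is prime, that $f(0)=0$, and that $|f(x)|=1$ for $x\neq0$. The following special case contains his theorem and extends the consequence of [BCY] quoted above from $\pm1$ to all roots of unity.

**Corollary 2.** *Let $f:\mathbb Z/n\to\mathbb C$ satisfy (C), with $f(0)=0$, $f(1)=1$, and $f(x)$ a root of unity for every $x\ne0$. Then $n$ is an odd prime and $f$ is a nontrivial multiplicative character.*

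The second theorem determines how many frequencies are needed when the roots of unity have unrestricted order. Kurlberg's theorem uses $p-1$ of them, and by [BG] one is not enough.

**Theorem 3.** *Let $p\ge5$ be prime. Let $f:\mathbb F_p\to\mathbb C$ have $f(0)=0$ and root-of-unity values elsewhere. If $|\hat f(a)|=\sqrt p$ for at least $(p-1)/2$ values of $a$, then*
$$f(x)=\varepsilon\chi(x)\zeta_p^{bx}$$
*for a root of unity $\varepsilon$, a nontrivial character $\chi$ and some $b\in\mathbb F_p$. If also $\hat f(0)=0$, then $b=0$.*

*For every $p\ge5$ the conclusion fails if $(p-1)/2$ is replaced by $(p-3)/2$, even when $\hat f(0)=0$.*

Integrality cannot be dropped from Theorem 1, since $\sqrt n\,(\delta_0-1/n)$ satisfies (C) and has values in a cyclotomic field. Cyclicity cannot be dropped either, because of the characters of non-prime fields. Lemma 4 below also shows that for even $n$ there is no solution with algebraic integer values, CM or not. This settles the integral case of a question in [FI, §3].

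### Sources of the ideas

Kurlberg applies Kronecker's theorem to a quotient of Gauss sums, and Lemma 8 is his argument. The device in Proposition 5 is to combine local comparisons of character values into an alternating product. I recall it from OpenAI's 2026 manuscript on circulant Hadamard matrices (the manuscript is reported in [Su, §5.6]); no result of that manuscript is used. Family (II) comes from Salié sums, which also give the counterexamples in [BG, §3]. Family (III) comes from Rédei's extremal function $x^{(p+1)/2}$.

## 2. Valuations and reductions of polynomials

A *valuation over $p$* is a valuation $v:\overline{\mathbb Q}\to\mathbb Q\cup\{\infty\}$ with $v(p)=1$. Let $\mathfrak o$ be its valuation ring and $\kappa\cong\overline{\mathbb F}_p$ its residue field. We write $\tilde x$ for the residue of $x\in\mathfrak o$, and $\equiv$ for equality of residues. Put
$$r_i=\frac1{p^{i-1}(p-1)}\qquad(i\ge1).$$
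When $p$ is understood, $\zeta$ means $\zeta_p$. We use two standard facts.

**(R)** A root of unity $\xi$ satisfies $\xi\equiv1$ if and only if its order is a power of $p$. There are $1/r_i$ roots of unity of order $p^i$, and each has $v(\xi-1)=r_i$.

**(K)** If $u$ is a CM number with $|u|=1$, and $v(u)=0$ for every valuation over every prime, then $u$ is a root of unity. Indeed, $u$ is an algebraic integer with $|\sigma u|^2=\sigma(u\bar u)=1$ for all $\sigma$, so Kronecker's theorem applies.

Fix $v$ and a substitution $T=z+\varpi t$ with $z,\varpi\in\overline{\mathbb Q}$ and $\varpi\ne0$. We call such a substitution a *chart*. For nonzero $F\in\overline{\mathbb Q}[T]$, let $\nu(F)$ be the least valuation of a coefficient of $F(z+\varpi t)$. Divide by a coefficient of that valuation and reduce. This gives a nonzero polynomial $[F]\in\kappa[t]$, which we regard up to a nonzero constant factor.

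By Gauss's lemma,
$$\nu(F_1F_2)=\nu(F_1)+\nu(F_2),\qquad [F_1F_2]=[F_1][F_2].$$
Checking linear factors gives (S1) and (S2) below, where roots are counted with multiplicity.

**(S1)** If $F$ is monic, then $\nu(F)=\sum_\alpha\min\big(v(z-\alpha),v(\varpi)\big)$, summed over the roots $\alpha$ of $F$.

**(S2)** The polynomial $[F]$ is the reduction of $\prod\big(t-(\alpha-z)/\varpi\big)$, taken over the roots with $v(\alpha-z)\ge v(\varpi)$. In particular, for $\tau\in\mathfrak o$, the multiplicity of $\tilde\tau$ in $[F]$ is the number of roots with $v(\alpha-z-\varpi\tau)>v(\varpi)$.

The definition also gives the following.

**(S3)** Let $\tau\in\mathfrak o$ with $[F](\tilde\tau)\ne0$. Then
$$H(t)=\frac{F(z+\varpi(\tau+t))}{F(z+\varpi\tau)}$$
lies in $\mathfrak o[t]$ and reduces to $[F](\tilde\tau+t)/[F](\tilde\tau)$. If $v(h)>0$, then $H(h)\equiv1$. If moreover $[F]'(\tilde\tau)\neq0$, then $v(H(h)-1)=v(h)$.

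## 3. The order is an odd prime power

Let $f$ be a solution of (C) with algebraic integer values. Put
$$P(T)=\sum_{x=0}^{n-1}f(x)T^x,\qquad Q(T)=\sum_{x=0}^{n-1}\overline{f(x)}\,T^{n-x},\qquad S(T)=\frac{T^n-1}{T-1}.$$
For $\eta\in\mu_n$ we have $Q(\eta)=\overline{P(\eta)}$. Hence $P(1)=Q(1)=0$, and $P(\eta)Q(\eta)=n$ for $\eta\in\mu_n\setminus\{1\}$. In particular, these values $P(\eta)$ are units at every valuation over a prime not dividing $n$.

The polynomial $W=PQ$ agrees with $n-S$ on $\mu_n$. So $W=n-S+(T^n-1)R$, where $R$ has algebraic integer coefficients. Equivalently,
$$W=n-SU,\qquad U=1-(T-1)R.\tag{1}$$
In any chart with $v(z-1)>0$ and $v(\varpi)>0$, the polynomial $U$ reduces to $1$.

**Lemma 4.** *Let $p\mid n$, let $v$ be a valuation over $p$, and put $\pi=\zeta-1$.*

*(a) If $\xi\in\mu_n\setminus\{1\}$ has order prime to $p$, then $P(\xi\zeta)/P(\xi)\equiv1$.*

*(b) In the chart $T=1+\pi t$ we have $[P]=t^A$ and $[Q]=t^B$, where $A,B\ge1$ and $A+B=p-1$. Moreover,*
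$$P(\zeta^a)/P(\zeta)\equiv a^A\qquad(a\in\mathbb F_p^\times).$$

*In particular $p\ne2$, so $n$ is odd.*

*Proof.* The $n$-th roots of unity $\eta$ with $v(\eta-1)\ge r_1$ are the powers $\zeta^j$, and $(\zeta^j-1)/\pi\equiv j$. By (S2), $[T^n-1]=t-t^p$ in the chart $T=1+\pi t$. The coefficient of $t$ in $(1+\pi t)^n-1$ is $n\pi$. Therefore
$$\frac{(1+\pi t)^n-1}{n\pi}\quad\text{lies in }\mathfrak o[t]\text{ and reduces to }t-t^p.\tag{2}$$

(a) Use the chart $T=\xi+\xi\pi t$. Here $\nu(T-1)=0$ by (R), and $\nu(T^n-1)=v(n\pi)$ by (2). So $\nu(S)>v(n)$, and (1) shows that $W/n$ reduces to $1$. Hence $[P]$ is constant. Apply (S3) with $\tau=0$ and evaluate at $t=1$.

(b) By (2), $S(1+\pi t)/n$ reduces to $1-t^{p-1}$. By (1), $W/n$ reduces to $t^{p-1}$. Hence $[P]=t^A$ and $[Q]=t^B$ with $A+B=p-1$. Both exponents are positive because $P(1)=Q(1)=0$. The congruence follows from (S3) with $\tau=1$. ∎

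The exponents $A$ and $B$ may depend on $v$. From here to the end of Section 5, $f$ takes values in $\mathcal O$.

**Proposition 5.** *The integer $n$ is a prime power.*

*Proof.* Suppose that the primes dividing $n$ are $p<q_1<\dots<q_s$, with $s\ge1$. Let $a$ be a primitive root modulo $p$. For $I\subseteq\{1,\dots,s\}$ put $\xi_I=\prod_{i\in I}\zeta_{q_i}$, and define
$$u=\prod_I\left(\frac{P(\xi_I\zeta_p^a)}{P(\xi_I\zeta_p)}\right)^{(-1)^{|I|}}.$$
Every argument of $P$ here lies in $\mu_n\setminus\{1\}$. So $u$ is a CM number with $|u|=1$, and it is a unit at all valuations over primes not dividing $n$.

Let $v$ be a valuation over $p$. By Lemma 4(a), $P(\xi_I\zeta_p^j)/P(\xi_I)\equiv1$ for $I\ne\emptyset$ and $j=1$. The same holds for every $j$, since $[P]$ is constant in the chart used to prove that statement. So the factors with $I\neq\emptyset$ are $\equiv1$, and Lemma 4(b) gives
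$$u\equiv a^A,\qquad 1\le A\le p-2.\tag{3}$$

Now let $v$ be a valuation over $q_i$. Pair each $I$ not containing $i$ with $I\cup\{i\}$. The roots $\xi_I\zeta_p^a$ and $\xi_I\zeta_p$ are nontrivial and have order prime to $q_i$. Lemma 4(a) for the prime $q_i$ therefore gives $u\equiv1$.

By (K), $u$ is a root of unity. By (R) at $q_1$, its order is a power of $q_1$. So by (3), the order of $a^A$ in $\mathbb F_p^\times$ is a power of $q_1$. Since $q_1>p-1$, this forces $a^A=1$. That is impossible, because $a$ is a primitive root and $1\le A\le p-2$. ∎

## 4. The order is prime

**Proposition 6.** *The integer $n$ is prime.*

*Proof.* Suppose that $n=p^e$ with $p$ odd and $e\ge2$. We shall produce a root of unity that violates (R). Let $v$ be any valuation over $p$.

**Step 1: a small disc around a root of unity of order $p^2$.** Let $\xi$ have order $p^2$, and put $s=(1+r_2)/p$. Then
$$r_2<s<r_1,\qquad r_1-s=r_2-r_3.$$
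Use the chart $T=\xi+\varpi t$ with $\varpi=p^s$. The $p$ roots $\eta\in\xi\mu_p$ of $S$ have $v(\xi-\eta)>s$, and its other roots have $v(\xi-\eta)\le r_2<s$. So $[S]=t^p$. By (S1) and (R),
$$\nu(S)=ps+(e-1)-r_2=e.$$
Here the term $-r_2$ accounts for the fact that $1$ is not a root of $S$.

By (1), $W/n$ reduces to $1-\gamma^pt^p=(1-\gamma t)^p$ for some $\gamma\in\kappa^\times$. Hence
$$[P]=(1-\gamma t)^{k},\qquad[Q]=(1-\gamma t)^{p-k}\tag{4}$$
for some $k=k(\xi)$ with $0\le k\le p$.

The point $T=\xi\zeta$ corresponds to $t=h$ with $v(h)=r_2-r_3>0$. By (S3),
$$\rho(\xi):=P(\xi\zeta)/P(\xi)\equiv1.$$
This holds for every $v$ over $p$, so $\rho(\xi)$ is a root of unity by (K). The same is true of its complex conjugate $Q(\xi\zeta)/Q(\xi)$.

If $0<k<p$, then $[P]'(0)\ne0$, and (S3) gives $v(\rho(\xi)-1)=r_2-r_3$. Since $p>2$, this lies strictly between $r_3$ and $r_2$, contrary to (R). Therefore
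$$k(\xi)\in\{0,p\}.\tag{5}$$

**Step 2: a disc containing $\mu_{p^2}$.** Fix $v$, put $\xi=\zeta_{p^2}$, and use the chart $T=1+(\xi-1)t$. Now
$$\nu(S)=(p^2-1)r_2+(e-2)=e-1+\tfrac1p<e.$$
Since $(\xi^j-1)/(\xi-1)\equiv j$, equation (1) and (S2) give
$$[W]=[S]=t^{p-1}\prod_{j=1}^{p-1}(t-j)^p.$$

Thus $W$ has exactly $p-1$ roots with $v(\alpha-1)>r_2$. By Lemma 4(b), these are its $p-1$ roots with $v(\alpha-1)\ge r_1$, and $A$ of them belong to $P$.

Likewise, for $1\le j\le p-1$, the polynomial $W$ has exactly $p$ roots with $v(\alpha-\xi^j)>r_2$. By (4), these are its $p$ roots with $v(\alpha-\xi^j)\ge s$, and $k_j=k(\xi^j)$ of them belong to $P$. In the present chart we therefore have
$$[P]=t^A\prod_{j=1}^{p-1}(t-j)^{k_j},\qquad[Q]=t^B\prod_{j=1}^{p-1}(t-j)^{p-k_j}.$$

By (5), one of $P$ and $Q$, call it $F$, has $[F](1)\neq0$. Also by (5), the exponents of all the factors $t-j$ are divisible by $p$. So $[F]'(1)/[F](1)$ equals $A$ or $B$, and is nonzero in $\kappa$.

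The points $\xi$ and $\xi\zeta$ correspond to $t=1$ and $t=1+h$, where $v(h)=r_1-r_2=1/p$. By (S3),
$$v\big(F(\xi\zeta)/F(\xi)-1\big)=1/p.$$
But the quotient is a root of unity by Step 1, and $r_2<1/p<r_1$. This contradicts (R). ∎

## 5. The solutions of prime order

Let $n=p$ be an odd prime, and put $N=p-1$.

### 5.1. The three families are solutions

The functions (I)–(III) take values in $\mathcal O$. For (III), note that $g^2=\lambda(-1)p$ is congruent to $1$ modulo $4$, so the numbers $(\pm1\pm g)/2$ are algebraic integers.

All three Fourier transforms vanish at $0$. For $a\ne0$ they are, respectively,
$$G(\chi)\,\bar\chi(a)\,\zeta^{ba},\qquad \lambda(c)g\,\lambda(a)\,\zeta^{\,ba-c/(4a)},\qquad g\,\lambda(a)\,\zeta^{\frac{b+c}2a+\frac{b-c}2a\lambda(a)},\tag{6}$$
with exponents computed in $\mathbb F_p$. For (II), complete the square in $\sum_y\zeta^{y+a(b+y^2/c)}$. For (III), the transform at any $a$ is
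$$\tfrac g2\big((\lambda(a)+1)\zeta^{ba}+(\lambda(a)-1)\zeta^{ca}\big).$$
The expressions (6) have modulus $\sqrt p$. This proves the "if" part of Theorem 1.

### 5.2. A lemma on polynomials

**Lemma 7.** *Let $N/2\le M\le N-1$, and let $\varphi:\mathbb F_p^\times\to\mathbb F_p$ satisfy*
$$\sum_{a\ne0}\varphi(a)^ja^{-i}=0\qquad(0\le j<i\le M).$$
*Then either $\varphi(a)=\alpha+\beta a$, or else $M=N/2$ and $\varphi(a)$ is one of*
$$\alpha+\beta a+\gamma a^{-1},\qquad\alpha+\beta a+\gamma a\lambda(a)\qquad(\gamma\ne0).$$

*Proof.* We may subtract an affine function from $\varphi$ without affecting the hypothesis. Indeed, $(\varphi-\alpha-\beta a)^ja^{-i}$ is a combination of terms $\varphi^la^{-(i-l')}$ with $l+l'\le j$, and for these $l<i-l'\le M$.

Write $\varphi(a)=h(1/a)$ with $h\in\mathbb F_p[y]$ and $\deg h<N$. Put $m=N-M$, so that $1\le m\le N/2$. By orthogonality, the hypothesis says:

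$(\ast)$ For each $j\geq 0$, the remainder of $h^j$ modulo $y^N-1$ has no term $y^l$ with $m\le l\le N-j-1$.

Taking $j=1$, the only possible term of $h$ of degree at least $m$ is $y^{N-1}=a$. After subtracting an affine function, we may assume that $h(0)=0$ and $\deg h\le m-1$. If $h=0$, we are done.

Otherwise let $D=\deg h\ge1$, and let $j$ be least with $jD\ge m$. Then $j\ge2$ and $(j-1)D\le m-1$, so $jD\le2m-2<N$. Thus $h^j$ is its own remainder. Applying $(\ast)$ to its leading term gives $jD\ge N-j$. Therefore
$$N\le jD+j=2(j-1)D+2-(j-2)(D-1)\le2m-(j-2)(D-1)\le N.$$
Equality holds throughout. Hence $m=M=N/2$ and $(j-1)D=m-1$, and either $D=1$ or $j=2$.

If $D=1$, then $h=\gamma y=\gamma a^{-1}$.

If $j=2$, then $D=m-1$. Suppose $h$ is not a monomial, and let $l$ be the degree of its second highest term, so that $1\le l\le m-2$. Then $h^2$ has a nonzero term of degree $m-1+l$. This degree lies in $[m,N-3]$, contrary to $(\ast)$. So $h=\gamma y^{N/2-1}=\gamma a\lambda(a)$. ∎

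### 5.3. Completion of the proof of Theorem 1

Let $f:\mathbb F_p\to\mathcal O$ satisfy (C). By Lemma 4(b) and (K), each quotient $\hat f(a)/\hat f(1)$ with $a\neq0$ is a root of unity.

Fix a valuation $v$ over $p$. Let $\omega:\mathbb F_p^\times\to\mu_{p-1}$ be the character with $\omega(a)\equiv a$. By Lemma 4(b) and (R), for $a\ne0$,
$$\hat f(a)=\hat f(1)\,\omega(a)^A\,\theta(a),\qquad\overline{\hat f(a)}=\overline{\hat f(1)}\,\omega(a)^B\,\theta(a)^{-1},\tag{7}$$
where each $\theta(a)$ is a root of unity of $p$-power order, and $\theta(1)=1$.

**Step 1: divisibility.** Stickelberger's theorem [Wa, Proposition 6.13] states that $v(G(\omega^{-l}))=lr_1$ for $1\le l\le p-2$. For these $l$,
$$\sum_{a\ne0}\hat f(a)\omega(a)^{-l}=G(\omega^{-l})\sum_{x\ne0}f(x)\omega(x)^l.$$
For $l=p-1$ the left side equals $pf(0)$, because $\hat f(0)=0$. Hence
$$v\Big(\sum_{a\ne0}\hat f(a)\omega(a)^{-l}\Big)\ge lr_1\qquad(1\le l\le p-1).\tag{8}$$
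The same bound holds for $\overline{\hat f}$, which is the transform of $x\mapsto\overline{f(-x)}$.

Take $l=A$ for $\hat f$ and $l=B$ for $\overline{\hat f}$. Since $\sum_{a\neq0}\theta(a)^{\pm1}\equiv-1$, we get $v(\hat f(1))\ge Ar_1$ and $v(\overline{\hat f(1)})\ge Br_1$. These two valuations add up to $1=(A+B)r_1$, so
$$v(\hat f(1))=Ar_1,\qquad v(\overline{\hat f(1)})=Br_1.\tag{9}$$

Put $M=\max(A,B)$, so that $N/2\le M\le N-1$. If $M=B$, set $\vartheta=\theta$ and apply (8) to $\hat f$ with $l=A+i$. Otherwise set $\vartheta=\theta^{-1}$ and apply it to $\overline{\hat f}$ with $l=B+i$. In both cases (7) and (9) give
$$v\Big(\sum_{a\ne0}\vartheta(a)\omega(a)^{-i}\Big)\ge ir_1\qquad(1\le i\le M).\tag{10}$$

**Step 2: equations over $\mathbb F_p$.** Let $k\ge1$ be least with $\vartheta^{p^k}=1$, and put $\varpi=\zeta_{p^k}-1$. Write $\vartheta(a)=(1+\varpi)^{\varphi(a)}$ with integers $\varphi(a)\ge0$ and $\varphi(1)=0$. The sum in (10) equals $\sum_jc_{ij}\varpi^j$, where
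$$c_{ij}=\sum_{a\ne0}\binom{\varphi(a)}j\omega(a)^{-i}\in\mathbb Z[\zeta_{p-1}].$$
Since $p$ is unramified in $\mathbb Q(\zeta_{p-1})$, each $v(c_{ij})$ is either $0$ or at least $1$.

Fix $i$ with $1\le i\le M$. Suppose that $v(c_{ij})=0$ for some $j$ with $jr_k<ir_1$, and take the least such $j$. Since $ir_1<1$, every other term of the sum has valuation greater than $jr_k$. The sum then has valuation $jr_k$, contradicting (10).

So $c_{ij}\equiv0$ for all $j<ip^{k-1}$. The monomial $X^j$ is an integer combination of the $\binom Xl$ with $l\le j$. We obtain, in $\mathbb F_p$,
$$\sum_{a\ne0}\varphi(a)^ja^{-i}=0\qquad(1\le i\le M,\ \ 0\le j<ip^{k-1}).\tag{11}$$

**Step 3: $k=1$.** Suppose $k\ge2$. Then (11) holds for all $j\le p-1$. Let $Z\subseteq\mathbb F_p^\times$ be a nonempty fibre of $\varphi$ modulo $p$. Its indicator function has the form $1-(\varphi-c)^{p-1}$, so
$$\sum_{a\in Z}a^{-i}=0\qquad(1\le i\le M).$$
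By the Vandermonde determinant, $|Z|>M\ge N/2$. So there is only one fibre. As $\varphi(1)=0$, every $\varphi(a)$ is divisible by $p$. This contradicts the minimality of $k$.

**Step 4: identification.** With $k=1$, equation (11) is the hypothesis of Lemma 7. If $M=N/2$, then $A=N/2$ and $\omega^A=\lambda$. So, by (7), the restriction of $\hat f$ to $\mathbb F_p^\times$ is a constant multiple of one of
$$\omega(a)^A\zeta^{\beta a},\qquad\lambda(a)\zeta^{\beta a+\gamma/a},\qquad\lambda(a)\zeta^{\beta a+\gamma a\lambda(a)}\qquad(\gamma\ne0).$$
Comparing with (6) gives $f=\varepsilon f_0$, where $f_0$ is one of (I)–(III). The constant $\varepsilon=\hat f(1)/\hat f_0(1)$ is a CM number of modulus $1$, and is a unit away from $p$.

At each valuation over $p$, the proportional solutions $f$ and $f_0$ have the same exponent $A$. Applying (9) to both gives $v(\varepsilon)=0$. By (K), $\varepsilon$ is a root of unity. This proves Theorem 1. ∎

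**Proof of Corollary 2.** By Theorem 1, $n=p$ is an odd prime. If $p=3$, then $\hat f(0)=0$ gives $f(2)=-1$, so $f=\lambda$.

Let $p\ge5$. A function of type (II) vanishes at the $(p-1)/2$ points where $c(x-b)$ is a non-square. For type (III), the identity $\sum_x\lambda(x-b)\lambda(x-c)=-1$ shows that, outside $\{b,c\}$, the function vanishes at $(p-1)/2$ points and equals $\pm1$ at the other $(p-3)/2$. Since $f$ vanishes only at $0$ and $f(1)=1$, it is of type (I), with $b=0$ and constant factor $1$. ∎

## 6. Proof of Theorem 3

We use the theorem of Rédei and Megyesi ([Re]; see also [LS]):

> If $p$ is an odd prime and $\varphi:\mathbb F_p\to\mathbb F_p$ is not affine, then the quotients $(\varphi(x)-\varphi(y))/(x-y)$, for $x\ne y$, take at least $(p+3)/2$ values.

On $\mathbb F_p^\times$ write $f=w\theta$, where $w$ has values in $\mu_m$ and $\theta$ has values in $\mu_{p^k}$. Here $m$ is even and prime to $p$, and $k\ge1$. Put
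$$K=\mathbb Q(\zeta_m),\qquad K_1=K(\zeta),\qquad L=K(\zeta_{p^k}).$$

**Lemma 8** (after Kurlberg). *Let $X\in L$ be an algebraic integer with $|X|^2=p$. Then there are $\xi\in\mu_{p^k}$, $d\in K^\times$ and a possibly trivial character $\chi:\mathbb F_p^\times\to\mu_m$ such that*
$$\xi X=d\sum_{u\ne0}\chi(u)\zeta^u.$$

*Proof.* Let $\sigma$ generate $\operatorname{Gal}(L/K)$. It acts on $\mu_{p^k}$ as the $t$-th power, where $t$ is a primitive root modulo $p^k$.

The primes above $p$ are totally ramified in $L/K$, so $\sigma$ fixes the ideal $(X)$. By (K), $\sigma X/X$ is a root of unity in $L$, and so lies in $\mu_{mp^k}$. Since $p\nmid t-1$, we can choose $\xi\in\mu_{p^k}$ so that $Y=\xi X$ satisfies $\sigma Y=\eta Y$ with $\eta\in\mu_m$.

As $\sigma$ has order $p^{k-1}(p-1)$ and $p\nmid m$, we have $\eta^{p-1}=1$. Hence $\sigma^{p-1}Y=Y$, that is, $Y\in K_1$. Write $Y=\sum_{u\ne0}d_u\zeta^u$ in the $K$-basis $(\zeta^u)_{u\neq0}$ of $K_1$. The equation $\sigma Y=\eta Y$ gives $d_{tu}=\eta^{-1}d_u$, which proves the lemma. ∎

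Let $E=\{a\in\mathbb F_p:|\hat f(a)|=\sqrt p\}$, and assume $|E|\ge(p-1)/2$.

**Step 1: two kinds of frequency.** Partition $\mathbb F_p^\times$ into *blocks* according to the class of $\theta(x)$ in $\mu_{p^k}/\mu_p$. On each block $Z$ write $\theta(x)=\xi_Z\zeta^{\varphi(x)}$, with $\xi_Z\in\mu_{p^k}$ fixed and $\varphi(x)\in\mathbb F_p$. Put $s_Z=\sum_{x\in Z}w(x)$. Then
$$\hat f(a)=\sum_Z\xi_Z\sum_{x\in Z}w(x)\zeta^{\varphi(x)+ax}.$$
Any set of representatives of $\mu_{p^k}/\mu_p$ is a basis of $L$ over $K_1$. So for each $a\in E$, Lemma 8 gives a block $Z=Z(a)$ and an element $t_a\in\mathbb F_p$ such that
$$\sum_{u\in\mathbb F_p}c(u)\zeta^u=d\sum_{u\ne0}\chi(u)\zeta^u,\qquad\text{where }\ c(u)=\sum_{\substack{x\in Z\\ \varphi(x)+ax=t_a+u}}w(x).$$
Both sides have modulus $\sqrt p$, and $c$, $d$, $\chi$ depend on $a$. Comparing coefficients gives
$$c(u)=c(0)+d\chi(u)\qquad(u\ne0).$$

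*First kind: $\chi$ is nontrivial.* Summing over $u$ gives $s_Z=pc(0)$. Every conjugate of the algebraic integer $c(0)$ therefore has modulus at most $(p-1)/p$, so $c(0)=0$. Hence $s_Z=0$, and $c(u)\ne0$ for all $u\ne0$.

Since $|Z|\le p-1$, it follows that $Z=\mathbb F_p^\times$, that $x\mapsto\varphi(x)+ax-t_a$ permutes $\mathbb F_p^\times$, and that
$$w(x)=d\,\chi(\varphi(x)+ax-t_a).\tag{12}$$

*Second kind: $\chi$ is trivial.* Then $|d|=\sqrt p$, and $c(u)$ is constant for $u\ne0$. Suppose this constant is nonzero. Then each of these $p-1$ sums has exactly one term, and the sum $c(0)$ is empty. This gives $|d|=1$, a contradiction.

So $c(u)=0$ for $u\ne0$, and $s_Z=c(0)$ has modulus $\sqrt p>2$. In particular, the set
$$\Lambda_a=\{x\in Z:\varphi(x)+ax=t_a\}$$
has at least three elements.

**Step 2: there are few frequencies of the second kind.** For a block $Z$, let $E_Z$ be the set of $a\in E$ of the second kind with $Z(a)=Z$. We claim that $2|E_Z|<|Z|$.

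We may assume $E_Z\ne\emptyset$, so that $s_Z\bar s_Z=p$. Since $p$ is unramified in $K$, each valuation over $p$ vanishes on one of $s_Z$ and $\bar s_Z$. Composing with complex conjugation if necessary, choose $v$ over $p$ with $v(s_Z)=0$.

For $a\in E_Z$ we have, in the residue field $\kappa$,
$$\sum_{x\in Z}\tilde w(x)\big(\varphi(x)+ax-t_a\big)=\sum_uu\,\tilde c(u)=0.$$
Thus $t_a=y_Z+ax_Z$, where
$$(x_Z,y_Z)=\tilde s_Z^{\,-1}\sum_{x\in Z}\tilde w(x)\,(x,\varphi(x))\in\kappa^2$$
does not depend on $a$.

If $x\in\Lambda_a\cap\Lambda_{a'}$ for distinct $a,a'\in E_Z$, then $(a-a')x=t_a-t_{a'}=(a-a')x_Z$, so $x=x_Z$. The sets $\Lambda_a\setminus\{x_Z\}$ are therefore pairwise disjoint. If $x_Z\in Z$, this gives $2|E_Z|\le|Z|-1$. Otherwise it gives $3|E_Z|\le|Z|$. In both cases the claim follows.

Summing over the blocks, fewer than $(p-1)/2$ elements of $E$ are of the second kind.

**Step 3: conclusion.** By Step 2, some $a\in E$ is of the first kind. So there is a single block $Z=\mathbb F_p^\times$, and $s_Z=0$. Hence every $a\in E$ is of the first kind.

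Summing the permutation $\varphi(x)+ax-t_a$ over $x\ne0$ gives $t_a=-\sum_{x\ne0}\varphi(x)$, which is independent of $a$. Define $\varphi(0)$ to be this common value. Then $x\mapsto\varphi(x)+ax$ permutes $\mathbb F_p$ for every $a\in E$.

The difference quotients of $\varphi$ thus avoid $-E$, and so take at most $(p+1)/2$ values. By the Rédei–Megyesi theorem, $\varphi(x)=\varphi(0)+bx$ for some $b$. Now (12) reads $w(x)=d\chi((a+b)x)$. Hence $f(x)=\varepsilon\chi(x)\zeta^{bx}$, where $\varepsilon=f(1)\zeta^{-b}$ is a root of unity. If $b\ne0$ then $|\hat f(0)|=\sqrt p$, so $\hat f(0)=0$ forces $b=0$.

**Step 4: sharpness.** Let $f_0$ be of type (III), with $b$ a nonzero square and $c$ a non-square. Then $f_0(0)=0$. Put $f=\hat f_0/g$. By Section 5.1, $f(0)=0$ and the other values of $f$ lie in $\mu_{2p}$. Fourier inversion gives
$$|\hat f(a)|=\sqrt p\,|f_0(-a)|,$$
and in particular $\hat f(0)=0$.

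For $p\ge5$ the numbers $(\pm1\pm g)/2$ do not have modulus $1$. By the count in the proof of Corollary 2, $|\hat f(a)|=\sqrt p$ for exactly $(p-3)/2$ values of $a$. A function $\varepsilon\chi(x)\zeta^{b'x}$ with $\chi$ nontrivial has $p-1$ such values, so $f$ is not of that form. ∎
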